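\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\ep}{\varepsilon}
\newcommand{\toro}{{\mathbb T^2}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\bsquare}{\hbox{\rule{6pt}{6pt}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{Global solutions of the 2D Navier--Stokes equation\\
in Besov spaces of negative order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak and Ferrario on global
existence and uniqueness for the Navier--Stokes equation on $\toro$, with
force in $L^r(0,T;B^{-s}_{p\,q})$ and initial velocity in
$B^{-s+2-2/r}_{p\,r}$. The data are not split. One energy estimate, for the
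difference of two solutions driven by the same force, gives uniqueness and
excludes blow-up. The proof needs fewer restrictions on the indices, and it
shows that the initial regularity is kept up to time $T$.
\end{abstract}
\noindent
{\bf Key words}: Navier--Stokes equations, rough forcing, Besov spaces,
global existence.
\\
{\bf MSC2020}: 35Q30, 76D03, 76D05.

\section{Introduction}
The classical theory of the two-dimensional Navier--Stokes equation rests on
the energy balance, which is available for an initial velocity in $L_2$ and a
force in $L^2(0,T;H^{-1}_2)$ (see \cite{te}). Rougher forces occur in
stochastic models and in control theory. They are harder to treat than rough
initial data, because they keep the solution irregular at positive times.

Brze\'zniak and Ferrario \cite[Theorem 4.5]{bf} obtained global existence and
uniqueness on the torus for $f\in L^r(0,T;B^{-s}_{p\,q})$ and
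$u_0\in B^{-s+2-2/r}_{p\,r}$. Their assumptions are $1<p,q,r<\infty$,
\begin{equation}\label{H}
 \tfrac2p+\tfrac2r>1,\qquad s-1<\tfrac2p,\qquad s+\tfrac2p+\tfrac2r\le3,
\end{equation}
and in addition
\begin{equation}\label{extra}
 2<r\le q,\qquad 1-s<\tfrac2p,\qquad
 2<s+\tfrac2p+\tfrac2r<3<s+\tfrac2p+\tfrac4r .
\end{equation}
They split the data into a small part and a smooth part. This method goes
back to Calder\'on \cite{ca}, and was applied to the unforced equation in the
plane by Gallagher and Planchon \cite{gp}. Stochastic equations with rough
data are treated in \cite{av} and, with a time-dependent splitting in
frequency, in \cite{hr}. When the solution of the linear Stokes problem lies in
$L^4(0,T;L_4)$, it is enough to subtract it, as Casas and Kunisch do in
\cite{ck}. That shortcut does not cover the range \eqref{H}--\eqref{extra}
(see the Appendix).

Our aim is a simpler proof of the theorem of \cite{bf}, under \eqref{H} alone.
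The idea is as follows. Suppose that a solution $u$ ceases to exist at time
$T^*$. Take a slightly earlier time $t_0$ at which $u(t_0)\in L_2$, and let $y$
be the solution which has the \emph{same force} and starts \emph{from rest} at
$t_0$. The force is small on $[t_0,T^*]$, so $y$ exists up to $T^*$. The
difference $u-y$ has finite energy at $t_0$, and the force cancels from its
equation. Hence the energy estimate which proves uniqueness also bounds $u-y$
up to $T^*$, and $u$ can be continued.

We measure solutions in a Serrin space $L^a(L_b)$, where the energy estimate
follows from H\"older's inequality. We thus dispense with the splitting of the
data, the auxiliary nonlinear problem for the smooth part, the trilinear Besov
estimate of \cite{gp}, and a separate proof of uniqueness. The only Besov
product estimate needed is proved in a few lines. From the literature we take
just the textbook inequalities and the trace theorem stated in
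Section~\ref{sec:eq}; no result on the nonlinear equation is quoted.

The individual tools are known. The bilinear estimate in $L^a(L_b)$ is due to
Fabes, Jones and Rivi\`ere \cite{fjr}. The energy estimate for a difference is
the one used for weak--strong uniqueness by Serrin \cite{se}. The telescoping
sum in Lemma~\ref{prod} is Meyer's device \cite{me}, and carrying a second
norm through a contraction is the usual persistence argument (see \cite{lr}).
A restart at a time of finite energy appears, for regular forces, in
\cite[Section 5]{bf}. What we add is the comparison with the solution started
from rest, and the resulting arrangement of the proof.

Section~\ref{sec:eq} fixes the setting. Section~\ref{sec:loc} gives local
existence. Section~\ref{sec:glob} contains the energy estimate and the main
result, Theorem~\ref{main}. The Appendix compares the ranges of the parameters.
Statements of \cite{bf} are numbered as in its arXiv version.

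\section{The Navier--Stokes equation}\label{sec:eq}
Let $\toro=\rr^2/(2\pi\mathbb Z)^2$. As in \cite{bf}, velocities and forces are
divergence-free with zero mean, and the viscosity is $1$. Let $P$ be the
projection onto such fields, $A=-\Delta$, and
$B(u,v)=P\,\nabla\cdot(u\otimes v)=P\sum_i\partial_i(u_iv)$. The equation is
\begin{equation}\label{ns}
 u'+Au+B(u,u)=f .
\end{equation}
We write $L^r$ for integrability in time, and $L_p$, with norm $\|\cdot\|_p$,
for integrability in space. The Sobolev space $H^\alpha_2$ has norm
$\|A^{\alpha/2}v\|_2$.

A \emph{solution} on $I=[t_0,t_1]$ is a field $u\in L^2(I;H^0_2)$ which
satisfies \eqref{ns} in the sense of distributions. For the forces considered
here, each Fourier coefficient satisfies $u_k'+|k|^2u_k\in L^1(I)$, and we take
its continuous representative. Thus $u(t)$ is defined for every $t\in I$, and
\eqref{ns} is equivalent to
\begin{equation}\label{mild}
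 u=z+Q(u,u),\qquad
 Q(u,v)(t)=-\int_{t_0}^te^{-(t-\tau)A}B(u(\tau),v(\tau))\,d\tau ,
\end{equation}
where $z$ is the \emph{Stokes solution}: $z'+Az=f$, $z(t_0)=u(t_0)$. The
integral in $Q$ always starts at the left endpoint of the interval in use.

Fix a radial $\chi\in C^\infty(\rr^2)$ with $\chi(k)=1$ for $|k|\le1$ and
$\chi(k)=0$ for $|k|\ge2$. For $j\ge0$ let $S_j$ be the Fourier multiplier
$\chi(2^{-j}k)$, and put $S_{-1}=0$, $\Delta_j=S_j-S_{j-1}$. The Besov norm of
a vector or tensor field is
$$
 \|v\|_{B^\alpha_{p\,q}}
 =\big\|\big(2^{j\alpha}\|\Delta_jv\|_p\big)_{j\ge0}\big\|_{\ell^q}.
$$
We use the following standard facts. For (a)--(c) see
\cite[Chapters 1, 2]{bcd} and, for periodic spaces, \cite[Chapter 3]{st}.
\begin{itemize}
\item[(a)] The $S_j$ are uniformly bounded on $L_l$, $1\le l<\infty$, and
converge strongly to the identity; $P$ is bounded on $L_l$ for $1<l<\infty$.
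For $1\le l\le m$, Bernstein's inequalities hold:
$$
 \|\Delta_jv\|_m\le c\,2^{j(\frac2l-\frac2m)}\|\Delta_jv\|_l,\qquad
 \|\nabla\Delta_jv\|_l\le c\,2^j\|\Delta_jv\|_l .
$$
\item[(b)] For $t>0$ and $1\le l\le m$ we have
$\|\nabla e^{t\Delta}v\|_m\le c\,t^{-\frac12-\frac1l+\frac1m}\|v\|_l$.
If $v$ has zero mean, then
$\|e^{t\Delta}\Delta_jv\|_l\le c\,e^{-c'4^jt}\|\Delta_jv\|_l$ with $c'>0$.
\item[(c)] (Gagliardo--Nirenberg) If $v$ has zero mean and $2\le m<\infty$, then
$\|v\|_m\le c\,\|v\|_2^{2/m}\|\nabla v\|_2^{1-2/m}$.
\item[(d)] (Hardy--Littlewood--Sobolev, \cite[Chapter 1]{bcd}) For $2<a<\infty$,
convolution with $|t|^{-1+1/a}$ is bounded from $L^{a/2}(\rr)$ to $L^a(\rr)$.
\item[(e)] (Fefferman--Stein, \cite{fs}) The Hardy--Littlewood maximal operator
$M$, acting on each component, is bounded on $L^r(\rr;\ell^q)$ for
$1<q,r<\infty$.
\item[(f)] (Trace theorem, \cite[Section III.4.10]{am}) For $1<p,q,r<\infty$,
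the space
$L^r(\rr_+;B^\alpha_{p\,q})\cap W^{1,r}(\rr_+;B^{\alpha-2}_{p\,q})$
embeds into the bounded continuous functions with values in
$(B^{\alpha-2}_{p\,q},B^\alpha_{p\,q})_{1-1/r,\,r}=B^{\alpha-2/r}_{p\,r}$,
and the trace $v\mapsto v(0)$ maps it onto $B^{\alpha-2/r}_{p\,r}$.
\end{itemize}
Throughout, constants (including those of embeddings) depend only on the
indices. In particular they do not depend on the time interval.

\section{Local existence}\label{sec:loc}
From now on $1<p,q,r<\infty$ and \eqref{H} holds. With $\sigma=2-s$, these
conditions read $\sigma\ge\frac2p+\frac2r-1>0$ and $\sigma>1-\frac2p$. We can
therefore fix $a$, and then $b$ and $\rho$, such that
\begin{equation}\label{ab}
 \max\big\{0,1-\tfrac2p\big\}<\tfrac2a<\min\big\{1,\tfrac2r,\sigma\big\},
 \qquad \tfrac1a+\tfrac1b=\tfrac12,\qquad \tfrac1a+\tfrac1\rho=\tfrac1r .
\end{equation}
These exponents are finite, and $a,b>2$, $\;b>p$, $\;a,\rho>r$.

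On an interval $I=[t_0,t_1]$, the spaces for the data and for the solution are
\begin{align*}
 \F^0&=B^{\sigma-2/r}_{p\,r},\qquad \F^1=L^r(I;B^{\sigma-2}_{p\,q}),\\
 \E&=\{u\in L^r(I;B^\sigma_{p\,q})\cap C(I;\F^0):\ u'\in\F^1\},
\end{align*}
where $\E$ carries the sum of the three norms. The class in which \cite{bf}
states uniqueness is contained in
$$
 \U=L^r(I;B^{\frac2p+\frac2r-1}_{p\,q})\cap C(I;B^{\frac2p-1}_{p\,r}).
$$
Our estimates are made in two further spaces of velocity fields,
$$
 X=L^a(I;L_b),\qquad Y=L^\rho(I;B^{\sigma-2/a}_{p\,q}).
$$
The norm of $X$ controls the time of existence, and that of $Y$ carries the
regularity. We write $X(t_0,t_1)$, etc., when the interval has to be shown.

\begin{theorem}\label{local}
\begin{itemize}
\item[i)] If $v'+Av=g\in\F^1$ and $v(t_0)=v_0\in\F^0$, then $v\in\E$ and
$\|v\|_\E\le c\,(\|v_0\|_{\F^0}+\|g\|_{\F^1})$. Moreover
$\E\subset\U\subset X$ and $\E\subset Y$, continuously.
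\item[ii)] If $u\in X\cap Y$, then $Q(u,u)\in\E$. There is $K>0$ such that
\begin{equation}\label{Q}
 \|Q(u,v)\|_X\le K\|u\|_X\|v\|_X,\qquad \|Q(u,u)\|_Y\le K\|u\|_X\|u\|_Y .
\end{equation}
\item[iii)] Put $\ep=1/(8K)$. If the Stokes solution $z$ with data $v_0\in\F^0$,
$f\in\F^1$ satisfies $\|z\|_X\le\ep$, then \eqref{ns} has a solution $u\in\E$ on
the whole of $I$ with $u(t_0)=v_0$.
\end{itemize}
\end{theorem}

The second estimate in \eqref{Q} comes from the following inequality.

\begin{lemma}\label{prod}
$\;\|v\otimes v\|_{B^{\sigma-1}_{p\,q}}
 \le c\,\|v\|_b\,\|v\|_{B^{\sigma-2/a}_{p\,q}}$.
\end{lemma}
{\bf Proof.} Since $S_nv\to v$ in $L_2$, we have
$v\otimes v=\sum_{n\ge0}F_n$ in $L_1$, where
$$
 F_n=S_nv\otimes S_nv-S_{n-1}v\otimes S_{n-1}v
    =\Delta_nv\otimes S_nv+S_{n-1}v\otimes\Delta_nv .
$$
The spectrum of $F_n$ lies in $|k|\le2^{n+2}$, so $\Delta_jF_n=0$ unless
$n\ge j-2$. Let $b'$ be the exponent conjugate to $b$, and put
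$$
 l=\max\{p,b'\},\qquad \tfrac1m=\tfrac1b+\tfrac1l,\qquad
 \gamma=\tfrac2p-\tfrac2l,\qquad \kappa=\sigma-\tfrac2a-\gamma .
$$
Then $1\le m\le p\le l$. Also $\kappa>0$, because $\kappa=\sigma-\frac2a$ if
$l=p$, and $\kappa=\sigma+1-\frac2p\ge\frac2r$ if $l=b'$. By (a) and H\"older's
inequality,
$$
 \|\Delta_jF_n\|_p
 \le c\,2^{j(\frac2m-\frac2p)}\|v\|_b\|\Delta_nv\|_l
 \le c\,2^{j(1-\frac2a-\gamma)}\,2^{n\gamma}\,\|v\|_b\|\Delta_nv\|_p .
$$
Therefore
$$
 2^{j(\sigma-1)}\|\Delta_j(v\otimes v)\|_p
 \le c\,\|v\|_b\sum_{n\ge j-2}2^{-(n-j)\kappa}\;
      2^{n(\sigma-\frac2a)}\|\Delta_nv\|_p ,
$$
and Young's convolution inequality in $\ell^q$ ends the proof.
\hfill\bsquare

\medskip\noindent
{\bf Proof of Theorem \ref{local}.}
{\it i)} The first assertion is the well-known maximal regularity of $A$; we
recall its proof. Translating time and extending $g$ by zero, we work on
$\rr_+$. Subtracting an extension of $v_0$ given by (f), we may assume $v_0=0$.
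By (b),
$$
 4^j\|\Delta_jv(t)\|_p
 \le c\int_0^t4^je^{-c'4^j(t-\tau)}\|\Delta_jg(\tau)\|_p\,d\tau
 \le c\,M\big(\|\Delta_jg\|_p\big)(t).
$$
Multiplying by $2^{j(\sigma-2)}$ and using (e), we bound $v$ in
$L^r(B^\sigma_{p\,q})$. The equation then bounds $v'$ in $\F^1$, and (f) bounds
$v$ in $C(\F^0)$.

The inclusion $\E\subset\U$ holds because $\sigma\ge\frac2p+\frac2r-1$. For the
other two, let $\alpha\in\rr$ and $0<\mu<1$. Write
$N_0=\|v\|_{B^{\alpha-2/r}_{p\,r}}$ and $N_1=\|v\|_{B^\alpha_{p\,q}}$. Summing
two geometric series gives
$$
 \|v\|_{B^{\alpha-2(1-\mu)/r}_{p\,1}}
 \le\sum_{j\in\mathbb Z}\min\big\{2^{2j\mu/r}N_0,\;2^{-2j(1-\mu)/r}N_1\big\}
 \le c\,N_0^{1-\mu}N_1^\mu .
$$
Hence
$$
 L^r(I;B^\alpha_{p\,q})\cap C(I;B^{\alpha-2/r}_{p\,r})
 \subset L^{r/\mu}(I;B^{\alpha-2(1-\mu)/r}_{p\,1}).
$$
The choice $\alpha=\sigma$, $\mu=r/\rho$ gives $\E\subset Y$. The choice
$\alpha=\frac2p+\frac2r-1$, $\mu=r/a$ gives
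$\U\subset L^a(I;B^{2/p-2/b}_{p\,1})$, and $B^{2/p-2/b}_{p\,1}\subset L_b$ by
(a), since $b>p$.

\smallskip
{\it ii)} We have $\frac12+\frac1b=1-\frac1a$. So (a) and (b), with $l=b/2$ and
$m=b$, give
$$
 \|Q(u,v)(t)\|_b\le
 c\int_{t_0}^t(t-\tau)^{-1+\frac1a}\,\|u(\tau)\|_b\|v(\tau)\|_b\,d\tau ,
$$
and the first estimate follows from (d). By (a), the operator $P\nabla\cdot$ is
bounded from $B^{\sigma-1}_{p\,q}$ to $B^{\sigma-2}_{p\,q}$. Part {\it i)},
Lemma~\ref{prod} and H\"older's inequality in time then give
$$
 \|Q(u,u)\|_Y\le c\,\|Q(u,u)\|_\E\le c\,\|B(u,u)\|_{\F^1}
 \le c\,\|u\|_X\|u\|_Y .
$$

{\it iii)} By {\it i)}, $z\in\E\subset Y$. The set
$\{u\in X:\|u\|_X\le2\ep,\ \|u\|_Y\le2\|z\|_Y\}$ is closed in $X$ by Fatou's
lemma. By \eqref{Q}, the map $u\mapsto z+Q(u,u)$ sends this set into itself, with
Lipschitz constant at most $4K\ep=\frac12$ in the norm of $X$. Its fixed point
solves \eqref{mild}, and it lies in $\E$ because $z$ and $Q(u,u)$ do.
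\hfill\bsquare

\section{Global existence and uniqueness}\label{sec:glob}
Let $V=C(I;H^0_2)\cap L^2(I;H^1_2)$ be the energy space. A solution need not
belong to $V$. The next result shows that the difference of two solutions does,
as soon as it has finite energy initially.

\begin{proposition}\label{comp}
Let $u,y\in X$ solve \eqref{ns} on $I=[t_0,t_1]$ with the same force
$f\in\F^1$, and let $x=u-y$. If $x(t_0)\in H^0_2$, then $x\in V$ and
\begin{equation}\label{stab}
 \|x\|_X\le c\,\|x\|_V\le c\,\|x(t_0)\|_2\,\exp\big(c\,\|y\|_X^a\big).
\end{equation}
In particular, $u(t_0)=y(t_0)$ implies $u=y$.
\end{proposition}
{\bf Proof.} If $v'+Av=g\in L^2(I;H^{-1}_2)$ and $v(t_0)\in H^0_2$, expansion in
Fourier series shows that $v\in V$ and
\begin{equation}\label{lin}
 \tfrac12\tfrac d{dt}\|v\|_2^2+\|\nabla v\|_2^2=\langle g,v\rangle,\qquad
 \|v\|_V\le c\,\big(\|v(t_0)\|_2+\|g\|_{L^2(I;H^{-1}_2)}\big).
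\end{equation}
By (c), $V$ embeds both into $X=L^a(I;L_b)$ and into $L^b(I;L_a)$. By H\"older's
inequality, the product of elements of these two spaces lies in $L^2(I;L_2)$.
So \eqref{lin} gives
\begin{equation}\label{QV}
 \|Q(u,w)+Q(w,y)\|_V\le c\,\big(\|u\|_X+\|y\|_X\big)\|w\|_V ,
\end{equation}
and by \eqref{Q} the same inequality holds with $X$ in place of $V$.

We first show that $x\in V$. By \eqref{mild}, $x$ is a fixed point of the affine
map
$$
 w\mapsto e^{-(t-t_0)A}x(t_0)+Q(u,w)+Q(w,y).
$$
Divide $I$ into finitely many intervals on which the factor
$c\,(\|u\|_X+\|y\|_X)$ in both versions of \eqref{QV} is at most $\frac12$. On the
first interval the map is a contraction of $X$ and also of $V\subset X$. Its
fixed point in $V$ must therefore be $x$. In particular $x$ belongs to $H^0_2$
at the end of this interval, and we repeat the argument on the following ones.

We can now apply the identity in \eqref{lin} to the equation
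$$
 x'+Ax=-B(u,x)-B(x,y)\in L^2(I;H^{-1}_2).
$$
For almost every $t$ we have $\langle B(u,x),x\rangle=0$. Indeed, this holds for
smooth $x$ since $\nabla\cdot u=0$, and the expression is continuous in
$x\in H^1_2\subset L_a$ when $u\in L_b$. By H\"older's inequality, (c) and Young's
inequality,
\begin{align*}
 \tfrac12\tfrac d{dt}\|x\|_2^2+\|\nabla x\|_2^2
 &\le\|y\|_b\|x\|_a\|\nabla x\|_2
  \le c\,\|y\|_b\|x\|_2^{2/a}\|\nabla x\|_2^{2-2/a}\\
 &\le\tfrac12\|\nabla x\|_2^2+c\,\|y\|_b^a\|x\|_2^2 .
\end{align*}
Gronwall's lemma gives \eqref{stab}.
\hfill\bsquare

\medskip
The right-hand side of \eqref{stab} involves $u$ only through $u(t_0)$. It is
thus an a priori bound for $u$ on any interval on which one solution $y$ is
known. This leads to the main result.

\begin{theorem}\label{main}
Let $0<T<\infty$, and let $1<p,q,r<\infty$ and $s\in\rr$ satisfy \eqref{H}. For
all $f\in L^r(0,T;B^{-s}_{p\,q})$ and $u_0\in B^{-s+2-2/r}_{p\,r}$, equation
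\eqref{ns} has a solution on $[0,T]$ with $u(0)=u_0$ and
\begin{equation}\label{full}
 u\in L^r(0,T;B^{-s+2}_{p\,q})\cap C([0,T];B^{-s+2-\frac2r}_{p\,r}),\qquad
 u'\in L^r(0,T;B^{-s}_{p\,q}).
\end{equation}
In particular
\begin{equation}\label{crit}
 u\in L^r(0,T;B^{\frac2p+\frac2r-1}_{p\,q})\cap C([0,T];B^{\frac2p-1}_{p\,r}),
 \qquad u'\in L^r(0,T;B^{\frac2p+\frac2r-3}_{p\,q}).
\end{equation}
The solution is unique in $X(0,T)$, and hence in the class \eqref{crit}.
\end{theorem}
{\bf Proof.} Uniqueness follows from Proposition~\ref{comp} and
$\U\subset X$. Also, \eqref{full} implies \eqref{crit} by the last inequality in
\eqref{H}. It remains to find a solution in $\E(0,T)$.

Extend $f$ by zero for $t>T$. Let $T^*$ be the supremum of the $\tau>0$ for which
there is a solution in $\E(0,\tau)$ with initial value $u_0$. The norm in
$X(0,\tau)$ of the Stokes solution tends to $0$ with $\tau$, so such $\tau$ exist
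by Theorem~\ref{local}. By uniqueness, these solutions are restrictions of a
single $u$ defined on $[0,T^*)$. Suppose that $T^*<\infty$.

\smallskip
{\it Step 1: $u$ belongs to $X$ up to $T^*$.} By Theorem~\ref{local}\,{\it i)},
the Stokes solution which vanishes at a time $t_0<T^*$ has norm in $X(t_0,T^*)$
at most $c\,\|f\|_{\F^1(t_0,T^*)}$. This is less than $\ep$ for all $t_0$ close
to $T^*$. Since $u(t)\in L_b\subset L_2$ for almost every $t<T^*$, we can fix
such a $t_0$ with $u(t_0)\in H^0_2$. Theorem~\ref{local}\,{\it iii)} gives a
solution $y\in X(t_0,T^*)$ of \eqref{ns} with $y(t_0)=0$. For every
$\tau\in(t_0,T^*)$, Proposition~\ref{comp} yields
$$
 \|u-y\|_{X(t_0,\tau)}\le c\,\|u(t_0)\|_2\exp\big(c\,\|y\|^a_{X(t_0,T^*)}\big).
$$
Letting $\tau\uparrow T^*$, we obtain $u\in X(t_0,T^*)$.

\smallskip
{\it Step 2: $u$ continues beyond $T^*$.} By Step 1 there is $t_1\in(t_0,T^*)$
with $\|u\|_{X(t_1,T^*)}\le\ep/2$. Let $z\in X(t_1,T^*+1)$ be the Stokes solution
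with $z(t_1)=u(t_1)\in\F^0$. On $[t_1,T^*)$ we have $z=u-Q(u,u)$, so \eqref{Q}
gives
$$
 \|z\|_{X(t_1,T^*)}\le\tfrac12\ep+\tfrac14K\ep^2<\ep .
$$
Hence $\|z\|_{X(t_1,T^*+\delta)}\le\ep$ for some $\delta>0$. By
Theorem~\ref{local}\,{\it iii)} there is a solution in $\E(t_1,T^*+\delta)$ which
equals $u(t_1)$ at time $t_1$. Joining it to $u|_{[0,t_1]}$, we get a solution in
$\E(0,T^*+\delta)$. This contradicts the definition of $T^*$, so $T^*=\infty$.
\hfill\bsquare

\medskip\noindent
{\tt Remark.} Theorem 4.5 of \cite{bf} asserts, under \eqref{H} and
\eqref{extra}, existence and uniqueness in the class \eqref{crit}, together with
$$
 u\in L^2(0,\overline T;B^{-s+2}_{p\,q})\cap
      C([0,\overline T];B^{-s+2-\frac2r}_{p\,r})
 \quad\text{for some }\overline T\in(0,T].
$$
Since $r>2$ there, \eqref{full} gives this with $\overline T=T$. So
Theorem~\ref{main} contains the whole statement.
\hfill$\Box$

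\section*{Appendix. Admissible values of the parameters}
{\it The range of the local theory.} The local result
\cite[Theorem 3.1]{bf} assumes, among other things, $s-1<\frac2p$ and
$s+\frac2p+\frac2r<3<s+\frac2p+\frac4r$. The first and the last of these
inequalities give $\frac2p+\frac2r>1$. Thus \eqref{H} holds, and all those local
solutions are global, with no further condition on $r$ or on the force.

\smallskip\noindent
{\it The regularity of the initial velocity.} Conditions
\eqref{H}--\eqref{extra} force $-s+2-\frac2r>-\frac12$
\cite[Appendix A]{bf}. Under \eqref{H} alone this index can be any
$\eta\in(-1,0)$. To see this, take $\frac2p=1+\eta$, then $r\in(1,2)$ so close to
$1$ that $\frac4p+\frac2r>2$, and finally $s=3-\frac2p-\frac2r$.

\smallskip\noindent
{\it Why $y$ is taken to solve the nonlinear equation.} The values
$s=\frac{19}{10}$, $p=2$, $r=21\le q$, listed in \cite[Appendix B]{bf}, satisfy
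\eqref{H}--\eqref{extra}. Any time-independent
$z\in B^{1/10}_{2\,q}\setminus L_4$ is the Stokes solution for the admissible
data $u_0=z$, $f=Az$. The equation for $u-z$ then contains the source
$P\nabla\cdot(z\otimes z)$ with $z\otimes z\notin L_2$, and the usual energy
estimate does not apply. The equation for $u-y$ has no source term.

\end{document}
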